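# A short proof of model completeness for finitely ramified henselian fields valued in a ℤ-group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derakhshan and Macintyre proved that a finitely ramified henselian field of mixed characteristic, valued in a ℤ-group, is model complete in the language of rings if its residue field is. We prove this directly from Robinson's test and textbook valuation theory. The proof uses no Ax–Kochen–Ershov theorem, no Witt vectors or Cohen rings, and no pseudo-Cauchy sequences or defect theory. Immediate extensions are handled by replacing each root of a polynomial with the average of its conjugates.

## 1. Introduction

For a valued field $F$, write $\mathcal O_F$ for the valuation ring, $vF$ for the value group, $\overline F$ for the residue field, and $\overline a$ for the residue of $a\in\mathcal O_F$.

A *ℤ-group* is an ordered abelian group elementarily equivalent to $\mathbb Z$. We write $1$ for its least positive element and identify $\mathbb Z$ with the multiples of $1$. A field of characteristic $0$ and residue characteristic $p>0$, valued in a ℤ-group, is *finitely ramified* if $v(p)\in\mathbb Z$.

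**Theorem.** *Let $K_0$ be a henselian valued field of characteristic $0$ whose value group is a ℤ-group. Suppose that the theory of its residue field is model complete in the language of rings.*

*(a) If $K_0$ has residue characteristic $p>0$ and is finitely ramified, then $\operatorname{Th}(K_0)$ is model complete in the language of rings.*

*(b) If $K_0$ has residue characteristic $0$ and $t\in K_0$ has value $1$, then $\operatorname{Th}(K_0,t)$ is model complete in the language of rings with a constant for $t$.*

Part (a) is the main theorem of Derakhshan and Macintyre [DM16, Theorem 1].

The wording of [DM16] also allows residue characteristic $0$, with no constant, but that case is false. The subfield $\mathbb C((s^2))$ of $\mathbb C((s))$ is isomorphic to $\mathbb C((s))$. It is not an elementary subfield, because $s^2$ is a square only in the larger field. The journal version [DM23] assumes positive residue characteristic. Part (b) is the classical corrected statement, and our argument proves both parts together.

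### Previous proofs

The proof in [DM16] passes to saturated models, coarsens the valuation, and applies the Ax–Kochen–Ershov (AKE) theorem in residue characteristic $0$. This leaves two complete discretely valued fields. They are presented as Eisenstein extensions of fields of Witt vectors, which are then compared by a back-and-forth argument. De Mase [DeM] extends this method to other value groups.

Part (a) also follows quickly from a stronger theorem of Ershov [Er] and Ziegler [Zi]: an extension of finitely ramified henselian fields is elementary if the extensions of residue fields and value groups are. That deduction leaves all the work in the cited theorem. Anscombe, Dittmann and Jahnke [ADJ] give a modern proof of it and of its existential analogue, and Lee and Lee [LL] give refinements using higher residue rings. These recent treatments again combine AKE in residue characteristic $0$ with the structure theory of complete discrete valuation rings; see also the survey [An].

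The classical way to prove an AKE theorem itself is to extend an embedding step by step [AK, vdD]. Immediate extensions are treated with Kaplansky's theory of pseudo-Cauchy sequences [Ka], together with a separate proof that the fields concerned have no proper immediate algebraic extensions.

### What is new

The contribution is the proof. It consists of one embedding construction, carried out for the original valuation, with two simplifications.

1. The lemma of §3 shows by a single inequality that an element of an immediate extension is transcendental and that its valuation data are finitely satisfiable in the base field. This replaces both Kaplansky's theory and the separate treatment of immediate algebraic extensions. Finite ramification adds only an integer error term, so no coarsening is needed.
2. We lift only a transcendence basis of the residue extension and a ℚ-basis of the quotient of value groups, each with compatible roots. Hensel's lemma and §3 then supply the rest of the field. This removes completions, Witt vectors, Cohen rings and Eisenstein polynomials.

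The mixed characteristic theorem thus needs less machinery than the usual proof of the AKE theorem that [DM16] takes as an input.

The individual devices are classical. The scheme of extending a partial embedding goes back to Ax, Kochen and Ershov. Compatible $p$-power roots are Teichmüller's idea, and our lifts of values imitate the usual construction of cross-sections. Approximating an algebraic element by the average of its conjugates is familiar from Ax's lemma [Ax]. The formula defining the valuation ring is Julia Robinson's [Ro], in the form used in [DM16] and credited there to Bélair.

## 2. Standard facts used

From model theory we use the following ([Ho, Chapters 8 and 10], [Ma, §3.1]).

**(M1) Robinson's test.** A theory is model complete if, whenever $K\subseteq L$ are models, $L$ embeds over $K$ into an elementary extension of $K$.

**(M2) Saturation.** Let $\kappa$ be an infinite cardinal. Every structure has a $\kappa^+$-saturated elementary extension. A $\kappa^+$-saturated structure $N$ realizes every finitely satisfiable set of formulas with at most $\kappa$ variables and parameters. In particular, if $A\preceq N$, $A\preceq B$ and $|B|\le\kappa$, then $B$ embeds into $N$ over $A$.

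**(M3) Presburger's theorem.** The theory of ℤ-groups is model complete in the language $\{+,-,<,0,1\}$.

From valuation theory we use the following. An extension is *immediate* if it changes neither the value group nor the residue field.

**(V1) Henselian fields** [EP, §§3.1, 4.1]. A valuation extends to every field extension. A valued field $F$ is henselian if and only if the extension to $F^{\mathrm{alg}}$ is unique. Equivalently, for every monic $f\in\mathcal O_F[X]$, each simple root of $\overline f$ in $\overline F$ lifts to a root of $f$ in $\mathcal O_F$ (Hensel's lemma).

**(V2) Henselization** [EP, §5.2]. Every valued field $F$ has an immediate henselian extension $F^h$ that embeds over $F$, as a valued field, into every henselian extension of $F$.

**(V3) Gauss valuations** [Bo, VI, §10.3]. In a valued extension of $K$, let $(x_i)$ be elements of the valuation ring whose residues are algebraically independent over $\overline K$. Let $(y_j)$ be nonzero elements whose values are ℤ-linearly independent modulo $vK$. Then every polynomial over $K$ satisfies

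$$
v\Big(\sum_{\mu,\nu}c_{\mu\nu}x^\mu y^\nu\Big)=\min_{\mu,\nu}\Big(v(c_{\mu\nu})+\sum_j\nu_j\,v(y_j)\Big).
$$

The $x_i,y_j$ are algebraically independent over $K$, and the residue field of $K(x,y)$ is generated over $\overline K$ by the $\overline{x_i}$.

## 3. Averaging conjugates

**Lemma.** *Let $F$ be a henselian field of characteristic $0$, valued in a ℤ-group, with $v(d)\in\mathbb Z$ for every integer $d\geq 1$. Let $L/F$ be immediate and let $x\in L\setminus F$. For any nonzero $f_1,\dots,f_m\in F[X]$ there is $b\in F$ such that*

$$
v(f_i(x))=v(f_i(b))<\infty\qquad(1\le i\le m).
$$

*Proof.* Every approximation $a\in F$ to $x$ can be improved. Indeed, since $L/F$ is immediate, there is $c\in F^\times$ such that $(x-a)/c$ has residue $1$, and then

$$
v\big(x-(a+c)\big)\ge v(x-a)+1.
$$

Extend $v$ to $L^{\mathrm{alg}}$. Let $S$ be the set of roots of $f_1\cdots f_m$, which we may assume is nonempty. For $\alpha\in S$, let $d_\alpha$ be its degree over $F$, and let $a_\alpha\in F$ be the average of its $d_\alpha$ conjugates.

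Start from an $a_\alpha$ with $v(x-a_\alpha)$ largest, and improve it $1+\max_\alpha v(d_\alpha)$ times. This gives $b\in F$ with

$$
v(x-b)>v(d_\alpha)+v(x-a_\alpha)\qquad\text{for all }\alpha\in S.
$$

In particular, $v(b-a_\alpha)=v(x-a_\alpha)$.

Now $d_\alpha(b-a_\alpha)$ is the sum of the conjugates of $b-\alpha$. These conjugates all have the same value, because $F$ is henselian. Therefore

$$
v(b-\alpha)\ \le\ v(d_\alpha)+v(b-a_\alpha)\ <\ v(x-b).
$$

It follows that $v(x-\alpha)=v(b-\alpha)<\infty$ for every $\alpha\in S$. Splitting each $f_i$ into linear factors finishes the proof. ∎

## 4. Proof of the theorem

Let $T$ be the theory in question. In case (a), put $t=p$. In case (b), keep the given $t$ and put $p=1$. In both cases $t$ is a closed term of the language, $e=v(t)$ is a positive integer, and $v(d)\in\mathbb Z$ for every integer $d\ge1$.

### Step 1. Setting up Robinson's test

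Choose an integer $q>e$ that is nonzero in the residue field. In $K_0$ we have

$$
\begin{aligned}
x\in\mathcal O&\iff \exists y\ (y^q=1+tx^q),\\
x\notin\mathcal O&\iff \exists z\in\mathcal O\ (tx^ez=1).
\end{aligned}
\tag{1}
$$

For the first line, if $v(x)\ge0$ then Hensel's lemma provides $y$. If $v(x)<0$, then $v(1+tx^q)=e+q\,v(x)$ is not divisible by $q$. The second line holds because $v(x)<0$ is equivalent to $e+e\,v(x)\le0$.

So every model of $T$ carries a valuation, defined by (1), that makes it elementarily equivalent to $K_0$ as a valued field. We regard the residue field and value group as additional sorts.

The residue field $k$ of any model is perfect. Indeed, in case (a) the subfield $k^p$ is isomorphic to $k$, so $k^p\preceq k$ by model completeness. Every element of $k^p$ has a $p$-th root in $k$, hence in $k^p$. Thus $k^p$ is perfect, and so is $k$.

Let $K\subseteq L$ be models of $T$. By (M1), it suffices to embed $L$ over $K$ into an elementary extension of $K$. After enlarging $L$, we may assume that it is $\aleph_1$-saturated.

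By (1), the valuation ring and its complement are both existentially defined, so $\mathcal O_L\cap K=\mathcal O_K$. The groups $vK\subseteq vL$ have the same least positive element, since $v(t)$ is $e$ times that element in each. Hence $vK\preceq vL$ by (M3), and $\overline K\preceq\overline L$ by hypothesis.

Choose an $|L|^+$-saturated $M\succeq K$. By (M2), we may identify

$$
\overline K\subseteq\overline L\subseteq\overline M,\qquad vK\subseteq vL\subseteq vM.
$$

For a field $K\subseteq F\subseteq L$, call a $K$-embedding $\varphi\colon F\to M$ *good* if

$$
v(\varphi(a))=v(a)\quad(a\in F),\qquad \overline{\varphi(a)}=\overline a\quad(a\in\mathcal O_F).
$$

Equivalently, $\varphi$ is an embedding of valued fields that induces the given inclusions of value groups and residue fields. This has the following consequence.

> (∗) If $F\subseteq F'\subseteq L$ and $F'/F$ is immediate, then every valued field embedding $F'\to M$ extending a good embedding of $F$ is good.

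We shall construct a good embedding of $L$.

### Step 2. Lifting two bases

**Claim.** *There is a good embedding of a field $E$, with $K\subseteq E\subseteq L$, such that $vE=vL$ and $\overline L/\overline E$ is separable algebraic.*

Let $(\xi_i)$ be a transcendence basis of $\overline L/\overline K$. Since $\overline L$ is perfect, it contains all the $\xi_i^{1/p^n}$.

The group $vL/vK$ is divisible, by division with remainder. It is torsion-free because $vK\preceq vL$. Choose elements $\gamma_{j,1}\in vL$ representing a ℚ-basis of this quotient. Repeated division with remainder gives

$$
\gamma_{j,n}=(n+1)\gamma_{j,n+1}+r_{j,n},\qquad r_{j,n}\in\{0,\dots,n\}.
$$

Thus $\gamma_{j,n}$ represents $\gamma_{j,1}/n!$ in $vL/vK$.

Fix $\pi\in K$ of value $1$. There are elements $x_{i,n}\in\mathcal O_L$ and $y_{j,n}\in L^\times$, for $n\ge1$, with

$$
\begin{aligned}
\overline{x_{i,n}}&=\xi_i^{1/p^n},&\qquad x_{i,n}&=x_{i,n+1}^{\,p},\\
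v(y_{j,n})&=\gamma_{j,n},&\qquad y_{j,n}&=\pi^{r_{j,n}}\,y_{j,n+1}^{\,n+1}.
\end{aligned}
\tag{2}
$$

To see this, fix $i$ or $j$. To satisfy finitely many of the conditions, choose the last term involved with the required residue or value, and define the earlier terms by the equations on the right. Then $\aleph_1$-saturation gives the whole sequence. The same argument gives elements $x'_{i,n},y'_{j,n}$ of $M$ satisfying (2).

For fixed $n$, let $E_n$ be the field generated over $K$ by all the $x_{i,n}$ and $y_{j,n}$. By (V3), applied in $L$ and in $M$, the assignment

$$
x_{i,n}\mapsto x'_{i,n},\qquad y_{j,n}\mapsto y'_{j,n}
$$

defines a value-preserving $K$-embedding $\varphi_n\colon E_n\to M$. It is good, because the induced map on residue fields fixes $\overline K$ and the generators $\xi_i^{1/p^n}$.

By (2), we have $E_n\subseteq E_{n+1}$, and $\varphi_{n+1}$ extends $\varphi_n$. We obtain a good embedding of $E=\bigcup_nE_n$.

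The $\gamma_{j,n}$ generate $vL$ over $vK$, so $vE=vL$. The field $\overline E$ is generated over the perfect field $\overline K$ by all the $\xi_i^{1/p^n}$. So $\overline E$ is perfect and $\overline L$ is algebraic over it. This proves the claim.

### Step 3. A maximal good embedding is defined on all of $L$

By Zorn's lemma, the embedding of $E$ extends to a maximal good embedding $\varphi\colon F\to M$. For $f\in F[X]$, let $f^\varphi$ denote its image in $M[X]$.

**The field $F$ is henselian.** By (V2), we may take $F^h$ inside $L$ and extend $\varphi$ to a valued field embedding $F^h\to M$. This extension is good by (∗), so $F=F^h$.

**The extension $L/F$ is immediate.** We already have $vF=vL$. Let $\alpha\in\overline L$. By Step 2, it is separable algebraic over $\overline F$, say of degree $d$. Lift its minimal polynomial to a monic $f\in\mathcal O_F[X]$. Hensel's lemma gives roots $a\in\mathcal O_L$ of $f$ and $a'\in\mathcal O_M$ of $f^\varphi$, both with residue $\alpha$.

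Let $g=\sum_{i<d}c_iX^i\in F[X]$ be nonzero. Dividing by a coefficient of least value and using the linear independence of $1,\alpha,\dots,\alpha^{d-1}$ over $\overline F$, we get

$$
v(g(a))=\min_i v(c_i)=v(g^\varphi(a')).
$$

Hence $f$ is the minimal polynomial of $a$, and $a\mapsto a'$ extends $\varphi$ to a value-preserving embedding of $F(a)$. If $v(g(a))\ge0$, then all $c_i$ lie in $\mathcal O_F$, and both $g(a)$ and $g^\varphi(a')$ have residue $\overline g(\alpha)$. So the extension is good. By maximality $a\in F$, and therefore $\alpha\in\overline F$.

**Finally, $F=L$.** Suppose $x\in L\setminus F$. By the two preceding points, the Lemma applies. It shows that $x$ is transcendental over $F$. It also shows that any finitely many of the conditions

$$
v(f^\varphi(X))=v(f(x))\qquad(0\ne f\in F[X])
$$

are satisfied in $M$ by $\varphi(b)$ for some $b\in F$.

There are at most $|L|$ conditions, so by saturation some $x'\in M$ satisfies them all. Then $x'$ is transcendental over $\varphi(F)$, and $x\mapsto x'$ extends $\varphi$ to a value-preserving embedding of $F(x)$. This extension is good by (∗), contradicting maximality.

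Thus $L$ embeds over $K$ into $M\succeq K$. By Robinson's test, $T$ is model complete. ∎
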